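\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Positivity preservation and positive mass]{The $L^p$-positivity preserving property and the positive mass theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $L^p$-positivity preserving property asks that every $u\in L^p$ with $(-\Delta+1)u\ge0$ be non-negative. For $p=+\infty$ it is known to be equivalent to stochastic completeness. We characterize it for $1<p<+\infty$ on an arbitrary Riemannian manifold: it holds if and only if the metric has arbitrarily large, in particular complete, conformal deformations built from two almost superharmonic functions. We deduce that this property can replace geodesic completeness in the positive mass theorem, and in the Schoen--Yau obstruction to positive scalar curvature, exactly when $p<(3n-2)/(n-2)$. No description of the metric near its singularities is needed. In contrast, the mass can be negative on a stochastically complete manifold of positive scalar curvature whose Laplacian is essentially self-adjoint.
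\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $(M,g)$ is a connected smooth Riemannian manifold of dimension $n$, without boundary and not necessarily complete. We write $\Delta=\operatorname{div}\nabla$ for its Laplacian, $R$ for its scalar curvature and $d\mu_g$ for its measure, which is usually omitted from integrals. Differential inequalities are understood in the sense of distributions, and $p'$ is the conjugate exponent of $p$.

\begin{defin}
Let $p\in[1,+\infty]$. The manifold $(M,g)$ has the \emph{$L^p$-positivity preserving property} if
\[
u\in L^p(M),\quad (-\Delta+1)u\ge0\qquad\Longrightarrow\qquad u\ge0\ \text{ a.e.}
\]
\end{defin}

The terminology is due to G\"uneysu, \cite{Gu}. Braverman, Milatovic and Shubin, \cite{BMS}, showed that the case $p=2$ implies the essential self-adjointness of $-\Delta+V$ for $0\le V\in L^2_{\rm loc}$, and conjectured that it holds on every complete manifold. Pigola, Valtorta and Veronelli, \cite{PVV}, proved this for all $p\in(1,+\infty)$. At the endpoint, Bisterzo and Marini, \cite{BM}, found an exact description: the $L^\infty$-positivity preserving property is stochastic completeness.

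For $1<p<+\infty$ completeness is not necessary. The property survives the removal of small sets, and it holds when the ends of $M$ are $q$-parabolic for some $q>2p'$; see \cite{PVV,BV,BLV}. It is equivalent to the constancy of non-negative subharmonic functions in $L^p$, and Bisterzo, Lincastri and Veronelli ask in \cite[Question 1]{BLV} which geometric or analytic conditions produce this Liouville property on incomplete manifolds. Our first result gives a necessary and sufficient one.

\begin{mytheorem}\label{thm:A}
Let $(M,g)$ be a Riemannian manifold and $1<p<+\infty$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $M$ has the $L^p$-positivity preserving property.
\item For every compact $K\subset M$, every $\eps>0$ and every $f\in C^0(M)$ there are smooth functions $0<\psi\le1\le w$ on $M$, both equal to $1$ on $K$, such that
\[
\varrho:=\frac{w^{p-1}}{\psi}
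\]
satisfies $\varrho\ge f$ outside a compact set, and
\begin{equation}\label{eq:pair}
\Delta w\le\eps\varrho\,w,\qquad \Delta\psi\le\eps\varrho\,\psi\qquad\text{on }M.
\end{equation}
\end{enumerate}
In particular, under (i) the metric $\varrho g$ can be chosen geodesically complete.
\end{mytheorem}

The last assertion follows because every conformal class contains a complete metric, \cite{NO}. Condition (ii) plays for finite $p$ the role that the Khas'minskii test, \cite{Gri}, plays for stochastic completeness. It also gives a converse to the theorem of \cite{PVV}: a manifold with the property is complete up to a conformal change over which one has good control.

This control is enough to carry over some of the main theorems on scalar curvature. Let $n\ge3$. An \emph{asymptotically flat end} is a closed subset $E\subset M$, diffeomorphic to $\{x\in\R^n:|x|\ge r_0\}$, on which
\[
\partial^k(g_{ij}-\delta_{ij})=O(|x|^{-\tau-k})\ \text{ for all }k\ge 0,\qquad R=O(|x|^{-n-\tau'}),
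\]
for some $\tau>(n-2)/2$ and $\tau'>0$. Its ADM mass is
\[
m=\frac1{2(n-1)|\mathbb S^{n-1}|}\lim_{r\to\infty}\int_{|x|=r}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}{r}.
\]
The positive mass theorem of Schoen and Yau, \cite{SY1}, and Witten, \cite{W}, states that $R\ge0$ implies $m\ge0$. It is now known on complete manifolds whose other ends are arbitrary, \cite{LUY,LLU2}, and in every dimension; see \cite{BHHSZ,BW} and the references therein. Completeness cannot simply be dropped, as the Schwarzschild metric of negative mass shows. The extensions to incomplete manifolds known to us assume either a quantitative shield of positive curvature, \cite{LUY,LLU2}, or some structure of the singularities. For instance, Khuri, Wang and Wang, \cite{KWW}, treat $L^\infty$ metrics whose singular set has Minkowski dimension less than $n-3+2/n$.

Our main result needs only the positivity preserving property. Set
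\[
p_n:=\frac{3n-2}{n-2},
\]
and note that $p_n>3$, so the case $p=2$ of \cite{BMS} is covered in every dimension.

\begin{mytheorem}\label{thm:B}
Let $(M,g)$ be a Riemannian manifold of dimension $n\ge3$ with $R\ge0$ and with an asymptotically flat end of mass $m$. If $M$ has the $L^p$-positivity preserving property for some $p\in[1,p_n)$, then
\[
m\ge0 .
\]
If $m=0$, then $g$ is Ricci-flat. If moreover $p\le 2(n-1)/(n-2)$, for example if $p=2$, then $M$ is isometric to the complement of a compact subset of $\R^n$.
\end{mytheorem}

\begin{remark}
Complete manifolds satisfy the hypothesis by \cite{PVV}. Since $2p_n'=3-2/n$, so do manifolds whose remaining ends are $q$-parabolic for some $q>3-2/n$, and in particular the regular parts of the metrics of \cite{KWW}. Theorem \ref{thm:B} does not require, however, that $g$ be comparable to a smooth metric, or that the volume near the singularities be finite.
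\end{remark}

\begin{remark}
The proof reduces Theorem \ref{thm:B} to the positive energy theorem for initial data with trapped boundary. For $n\le7$ this is the published result \cite{LLU1}. For $n\ge8$ we rely on the preprint \cite{Ts}, which builds on \cite{BW}. We do not know whether the last assertion of Theorem \ref{thm:B} holds for all $p<p_n$.
\end{remark}

The same reduction applies to the minimal hypersurface method of \cite{SY2}.

\begin{mytheorem}\label{thm:C}
Let $(M,g)$ be oriented, with $3\le n\le7$ and $R>0$, and suppose it has the $L^p$-positivity preserving property for some $p\in[1,p_n)$. Then every closed connected oriented hypersurface of $M$ is homologous to a closed immersed hypersurface, possibly empty, which admits a metric of positive scalar curvature. In particular, there is no such metric $g$ on $\mathbb T^{n-1}\times\R$, nor on $\mathbb T^n\#X$ for any oriented manifold $X$.
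\end{mytheorem}

For complete metrics on $\mathbb T^n\#X$ this is a theorem of Chodosh and Li, \cite{CL}.

One may ask whether other analytic notions of completeness would do as well. Horowitz and Marolf, \cite{HM}, proposed essential self-adjointness as the quantum substitute for geodesic completeness, and observed that the Schwarzschild spacetime of negative mass remains singular in this sense. Our last result shows that this weaker notion does not exclude negative mass, and that the exponent $p_n$ is optimal.

\begin{mytheorem}\label{thm:D}
Let $n\ge3$.
\begin{enumerate}[label=(\roman*)]
\item For $p\in[p_n,+\infty)$, the Schwarzschild metric of negative mass has the $L^p$-positivity preserving property, and so does a metric of positive scalar curvature on $\mathbb T^{n-1}\times\R$.
\item There is a conformally flat manifold with $R>0$ and with an asymptotically flat end of negative mass which is stochastically complete and on which $\Delta$ is essentially self-adjoint on $C^\infty_c$.
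\end{enumerate}
\end{mytheorem}

The functions in Theorem \ref{thm:A} come from a coupled elliptic system, which can be solved on every manifold with a uniform $L^p$ bound. The positivity preserving property is then used only once, to show that a sequence of solutions tends to zero. For the applications we combine $w$ and $\psi$ in two ways: $w^{p-1}/\psi$ gives a complete distance, while $w^{p-1}\psi$ gives a second conformal metric. The exponent $p_n$ is the threshold at which a quadratic form in $\nabla\log w$ and $\nabla\log\psi$ stops being positive. The idea of blowing up a singular set conformally is taken from \cite{BHHSZ,BW,KWW}, and that of a potential blowing up at a finite distance from \cite{Gro,LUY,LLU2}. In those works the completeness of the blow-up comes from the size of the singular set. Here it comes from Theorem \ref{thm:A}.

Section \ref{sec:char} proves Theorem \ref{thm:A}, up to an existence result for the system which is established in Section \ref{sec:system}. Section \ref{sec:scal} contains the proofs of Theorems \ref{thm:B} and \ref{thm:C}. The examples of Theorem \ref{thm:D} are constructed in Section \ref{sec:ex}.

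\section{$L^p$-positivity preserving property and conformal completeness}\label{sec:char}

We use the following standard facts, for which we refer to \cite{BM,PVV}. A subharmonic distribution has an upper semicontinuous representative, which is locally bounded above and satisfies the strong maximum principle. If $u,F\in L^1_{\rm loc}$ and $\Delta u\ge F$, then $\Delta u_+\ge 1_{\{u>0\}}F$ (the Brezis--Kato inequality).

The next lemma is known, see \cite{BLV}. We include the short proof.

\begin{lem}\label{lem:liouville}
For $1\le p<+\infty$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $M$ has the $L^p$-positivity preserving property;
\item if $0\le u\in L^p(M)$ and $\Delta u\ge u$, then $u=0$;
\item every non-negative subharmonic function in $L^p(M)$ is constant.
\end{enumerate}
If they hold for $p$, they hold for every $q\in[p,+\infty)$.
\end{lem}

\begin{proof}
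Clearly (c) implies (b), and (b) implies (a) by the Brezis--Kato inequality. Assume (a), and let $0\le u\in L^p$ be subharmonic. The minimal resolvent $J=(1-\Delta)^{-1}$ is a positive contraction of $L^p$, and $(1-\Delta)(Ju-u)=\Delta u\ge0$. Hence $Ju\ge u$. Comparing norms gives $Ju=u$, so $u$ is harmonic. The same applies to $(u-c)_+$ for every $c>0$, and this forces $u$ to be constant. Finally, if $0\le u\in L^q$ is subharmonic, so is $u^{q/p}\in L^p$.
\end{proof}

\begin{lem}\label{lem:stable}
Let $(M,g)$ have the $L^p$-positivity preserving property, $1<p<+\infty$. Then so do:
\begin{enumerate}[label=(\alph*)]
\item every Riemannian covering of $M$;
\item for $n\ge3$, every metric $g'$ which outside a compact set $C$ equals $\sigma^{4/(n-2)}g$, with $\sigma$ harmonic and bounded between positive constants.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $0\le u\in L^p$ satisfy $\Delta u\ge u$ on the covering, and let $U(x)$ be the $\ell^p$ norm of $u$ on the fibre over $x$. Then $U\in L^p(M)$. Locally, $U$ is the supremum of countably many finite combinations $\sum a_ju_j$ of the branches of $u$, with $a_j\ge0$ and $\|a\|_{\ell^{p'}}\le1$. By the Brezis--Kato inequality and monotone convergence $\Delta U\ge U$, so $U=0$.

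(b) Let $0\le u\in L^p$ be $g'$-subharmonic and non-constant, and let $c$ be its maximum on a non-empty compact neighbourhood of $C$. By the strong maximum principle $(u-c)_+\not\equiv0$. Then $\sigma(u-c)_+$, extended by zero over $C$, is a non-constant $g$-subharmonic function in $L^p$. This contradicts Lemma \ref{lem:liouville}.
\end{proof}

Theorem \ref{thm:A} is trivial for compact $M$, so until the end of Section \ref{sec:system} we take $M$ non-compact.

\subsection{From the conformal factors to the $L^p$-positivity preserving property}
We prove that (ii) implies (i). The argument is a Schur test.

Let $0\le u\in L^p$ satisfy $\Delta u\ge u$. Since $u$ is locally bounded, there is a smooth $\Gamma>0$ with $u/\Gamma\to0$ at infinity. Fix a compact set $K$ and apply (ii) with $\eps=1/4$ and $f=2|\Delta\Gamma|/\Gamma$. Put $V=\varrho/2$ and $P=-\Delta+1+V$. Let $G$ be the minimal Green operator of $P$, which is a contraction of $L^p$, and set $Ta=G(Va)$.

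By \eqref{eq:pair} we have $Pw\ge w+Vw/2$ and $P\psi\ge V\psi/2$. Hence $Tw\le2w$ and $T\psi\le2\psi$. Since $w^{p-1}=2V\psi$ and $G$ is symmetric, every $b\ge0$ satisfies
\[
\int w^{p-1}\,Tb=2\int (T\psi)\,Vb\le2\int w^{p-1}b .
\]
For $a\ge0$, H\"older's inequality gives $(Ta)^p\le(2w)^{p-1}\,T(a^pw^{1-p})$. Integrating, we find $\|Ta\|_p\le2\|a\|_p$.

Next we show that $u\le Tu$. We have $P(u-Tu)\le0$. Moreover $P\Gamma\ge0$ outside a compact set, so $P(\Gamma+Cw)\ge0$ on $M$ for large $C$. For $t>0$, the function $a=\big(u-Tu-t(\Gamma+Cw)\big)_+$ has compact support and satisfies $\Delta a\ge a$, so it vanishes. Letting $t\to0$ gives $u\le Tu$.

As $V=1/2$ on $K$, it follows that
\[
\|u\|_p\le\|T(1_Ku)\|_p+\|T(1_{M\setminus K}u)\|_p\le\tfrac12\|u\|_p+2\|u\|_{L^p(M\setminus K)} .
\]
Since $K$ is arbitrary, $u=0$. \qed

\subsection{From the $L^p$-positivity preserving property to the conformal factors}
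The converse rests on the next proposition, which holds on every manifold and is proved in Section \ref{sec:system}.

\begin{prop}\label{prop:system}
Let $1<p<+\infty$, $\lambda,\delta>0$ and $f\in C^0(M)$. Let $\phi\in C_c^\infty(M)$ satisfy $0\le\phi\le\lambda$ and $\phi\not\equiv0$, and let $\Omega\Subset M$ be an open set containing $\supp\phi$. Then there are smooth functions $z>0$, $v\ge0$ and $V\ge0$ on $M$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\Delta z=(\lambda+2V)z-\phi$;
\item $\Delta v\le(\lambda+V)v$, with equality in $\Omega$;
\item $Vz\le(\delta+v)^{p-1}$;
\item $(1+v/\delta)^{p-1}\ge fz$ outside a compact set;
\item $\|v\|_p\le C$, where $C$ depends only on $p$ and $\|\phi\|_{p'}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof that (i) implies (ii)]
Let $K$, $\eps$ and $f$ be given, and put $\lambda=\eps/2$. Choose a compact neighbourhood $K'$ of $K$, a smooth domain $D\Subset M$ containing $K'$, and $\phi\in C^\infty_c(D)$ as in Proposition \ref{prop:system}. Let $z_0$ solve $(\lambda-\Delta)z_0=\phi$ in $D$ with zero boundary values, and let $2c=\min_{K'}z_0>0$. Fix $\delta>0$ with
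\begin{equation}\label{eq:delta}
4(2\delta)^{p-1}\le\lambda c .
\end{equation}
Apply Proposition \ref{prop:system}, with $2|f|/c$ in place of $f$, to an exhaustion $\{\Omega_k\}$ of $M$. We obtain functions $z_k,v_k,V_k$.

By (e), a subsequence of $v_k$ converges weakly in $L^p$. By (b), the limit $v_\infty\ge0$ satisfies $\Delta v_\infty\ge\lambda v_\infty$, so it vanishes by Lemma \ref{lem:liouville}. Since $v_k$ is non-negative and subharmonic in $\Omega_k$, the mean value inequality shows that $v_k\to0$ locally uniformly.

For large $k$ we thus have $v_k\le\delta$ on $D$. Then (a) and (c) give $(\lambda-\Delta)z_k\ge\phi-2(2\delta)^{p-1}$ in $D$. By the maximum principle and \eqref{eq:delta},
\[
z_k\ge z_0-2(2\delta)^{p-1}/\lambda\ge c\qquad\text{on }K'.
\]
By (c) again, $V_k$ is uniformly bounded on $K'$. Hence $\Delta v_k\to0$ uniformly on $K'$, and $\nabla v_k\to0$ locally uniformly in the interior of $K'$.

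Choose a smooth $\eta:M\to[0,1]$ which vanishes on $K$ and such that $1-\eta$ is supported in the interior of $K'$. Choose a smooth concave $\Theta:[0,\infty)\to[0,1]$ with $\Theta(t)\le2t$ and $\Theta=1$ on $[1,\infty)$. Define
\[
w=1+\eta v_k/\delta,\qquad\psi=\Theta(z_k/c).
\]
Then $0<\psi\le1\le w$, and $w=\psi=1$ on $K$. On $K'$ we have $\Delta\psi=0$, and $\Delta w\le\eps$ if $k$ is large. So \eqref{eq:pair} holds on $K'$.

Outside $K'$ we have $w=1+v_k/\delta$ and $\psi\le2z_k/c$, so that
\[
\varrho\ge\frac c2\,\frac{(1+v_k/\delta)^{p-1}}{z_k}.
\]
By (d), $\varrho\ge f$ outside a compact set. By (c) and \eqref{eq:delta}, $2V_k\le\lambda\varrho$ outside $K'$, and therefore $\lambda+2V_k\le\eps\varrho$ there. Finally, (b) gives $\Delta w\le(\lambda+V_k)w$ outside $K'$. Since $\Theta''\le0$ and $0\le t\Theta'(t)\le\Theta(t)$, (a) gives $\Delta\psi\le(\lambda+2V_k)\psi$. This proves \eqref{eq:pair}.
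\end{proof}

\section{A coupled elliptic system}\label{sec:system}

This section proves Proposition \ref{prop:system}. We shall solve
\begin{equation}\label{eq:system}
(-\Delta+\lambda+2V)z=\phi,\qquad(-\Delta+\lambda+V)v=\chi,\qquad\frac1V=\frac{z}{(\delta+v)^{p-1}}+\frac1N
\end{equation}
for suitable functions $\chi$ and $N$. The source $\chi$ will force (d). The different coefficients of $V$ in the two equations will give (e). The function $N$ is a truncation.

\subsection{Solutions on bounded domains}
Fix an open set $\Omega'$ with $\Omega\Subset\Omega'\Subset M$. Fix a smooth $\zeta>0$ with $\zeta=1$ on $\Omega'$ and $1/\zeta\ge f$ outside a compact set. Set
\[
\theta=\min\{\tfrac12,p-1\},\qquad A=1+\frac{|\Delta\zeta|}{\zeta}+|\nabla\log\zeta|^2 .
\]
Choose a smooth $\chi\ge0$ with $\chi=0$ on $\Omega$ and
\begin{equation}\label{eq:chi}
\theta\chi>A\,(2A)^{1/(p-1)}\qquad\text{on }M\setminus\Omega'.
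\end{equation}
Let $N>2A$ be a smooth function. A further lower bound on $N$ is imposed in Lemma \ref{lem:Lp}.

Let $D\Subset M$ be a smooth domain containing $\overline{\Omega'}$. Given $V\in C^0(\overline D)$ with $0\le V\le N$, solve the first two equations of \eqref{eq:system} in $D$ with zero boundary values. The solutions satisfy $0<z\le1$ and $v\ge0$ in $D$. They depend continuously on $V$ and are bounded in $C^1(\overline D)$ independently of $V$. Hence
\[
V\longmapsto\big(z(\delta+v)^{1-p}+1/N\big)^{-1}
\]
is a compact continuous self-map of a closed convex set. Schauder's fixed point theorem gives a solution of \eqref{eq:system} in $D$, which is smooth on $\overline D$ by elliptic regularity. Writing $\Lambda=(\delta+v)^{p-1}/z$, we have
\begin{equation}\label{eq:V}
\tfrac12\min\{\Lambda,N\}\le V\le\min\{\Lambda,N\}\qquad\text{in }D.
\end{equation}

\subsection{A priori estimates}

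\begin{lem}\label{lem:pointwise}
We have $z\le\zeta\,(1+v/\delta)^\theta$ in $D$.
\end{lem}

\begin{proof}
Put $W=1+v/\delta$ and $Z=\zeta W^\theta$, and suppose that the maximum of $z/Z$ exceeds $1$. It is attained at a point $x_0\in D\setminus\Omega'$, because $z\le 1\le Z$ in $\Omega'$ and $z=0$ on $\partial D$. At $x_0$ we have $\phi=0$ and $\Delta z/z\le\Delta Z/Z$. Since $\theta\le1/2$,
\begin{align*}
\frac{\Delta Z}{Z}&=\frac{\Delta\zeta}\zeta+2\theta\,g(\nabla\log\zeta,\nabla\log W)-\theta(1-\theta)|\nabla\log W|^2+\theta\frac{\Delta W}W\\
&\le A+\theta\Big(\lambda+V-\frac{\chi}{\delta+v}\Big).
\end{align*}
As $\Delta z/z=\lambda+2V$ at $x_0$, we obtain
\[
V+\frac{\theta\chi}{\delta+v}\le A\qquad\text{at }x_0.
\]
In particular $V\le A<N/2$, so $\Lambda\le2A$ by \eqref{eq:V}. Since $z\le1$, this gives $\delta+v\le(2A)^{1/(p-1)}$. Then $\theta\chi\le A(2A)^{1/(p-1)}$ at $x_0$, which contradicts \eqref{eq:chi}.
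\end{proof}

\begin{lem}\label{lem:Lp}
The function $N$ can be chosen, independently of $D$, so that
\[
\|v\|_p^p\le1+4\|\phi\|_{p'}\|v\|_p .
\]
\end{lem}

\begin{proof}
Green's identity and \eqref{eq:system} give
\[
\int_DVzv=\int_Dv\phi-\int_Dz\chi\le\|\phi\|_{p'}\|v\|_p .
\]
Where $\Lambda\le N$ we have $Vz\ge\frac12v^{p-1}$ by \eqref{eq:V}. Therefore
\begin{equation}\label{eq:good}
\int_{\{\Lambda\le N\}}v^p\le2\|\phi\|_{p'}\|v\|_p .
\end{equation}

To treat the remaining set, extend $v$ and $V$ by zero outside $D$. Since $v\ge0$, we have $\Delta v\ge Vv-\chi$ on $M$. Let $\{B_j\}_{j\ge1}$ be a locally finite cover of $M$ by relatively compact open sets. The local bound for subsolutions, \cite[Theorem 8.17]{GT}, and integration against a fixed cut-off function give
\begin{equation}\label{eq:local}
\sup_{B_j}v\le C_j(1+\|v\|_p),\qquad\int_{B_j}Vv\le C_j(1+\|v\|_p).
\end{equation}
The constants $C_j$ depend on $\chi$, but not on $N$ or $D$. We may thus require that $N\ge2^{j+p+1}C_j^p$ on $B_j$ for every $j$. Where $\Lambda>N$ we have $V\ge N/2$, and so
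\[
\int_{\{\Lambda>N\}}v^p\le\sum_j\frac{2C_j^p}{\inf_{B_j}N}(1+\|v\|_p)^p\le2^{-p}(1+\|v\|_p)^p\le\tfrac12\big(1+\|v\|_p^p\big).
\]
Adding this to \eqref{eq:good} proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:system}}
Let $D$ exhaust $M$. By Lemma \ref{lem:Lp} the norms $\|v\|_p$ are bounded in terms of $p$ and $\|\phi\|_{p'}$. By \eqref{eq:local} the functions $v$ are locally uniformly bounded, while $0\le z\le1$ and $0\le V\le N$. Interior estimates applied repeatedly to \eqref{eq:system} bound all derivatives locally. A subsequence therefore converges in $C^\infty_{\rm loc}$ to a solution of \eqref{eq:system} on $M$. The limit $z$ is positive by the strong maximum principle, since $\phi\not\equiv0$. Properties (a), (b) and (c) follow from \eqref{eq:system}. Property (d) follows from Lemma \ref{lem:pointwise}, because $\theta\le p-1$, and (e) follows from Fatou's lemma. \qed

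\smallskip
The proof of Theorem \ref{thm:A} is now complete.

\section{Scalar curvature}\label{sec:scal}

In this section $n\ge3$. By Lemma \ref{lem:liouville} we may assume $p>1$. For a metric $g$ and a function $h$ we set
\[
\mathcal S(g,h)=R_g+\frac n{n-1}h^2-2|dh|_g,
\]
and $H$ denotes the mean curvature of a boundary. We use two known results.

\begin{thm}[\cite{LLU1} for $n\le7$; {\cite[Section 4]{Ts}} in general]\label{thm:pet}
Let $(N,g)$ be a connected oriented manifold with compact, possibly empty, boundary, which is the union of a compact set and an asymptotically flat end. Suppose that $h\in C^\infty_c(N)$ satisfies $\mathcal S(g,h)\ge0$ on $N$ and $h>|H|$ on $\partial N$. Then the mass is non-negative.
\end{thm}

This is the positive energy theorem for the initial data set $(N,g,-hg/(n-1))$. For these data $\mathcal S\ge0$ is the dominant energy condition, and $h>|H|$ makes the boundary outer trapped.

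\begin{thm}[\cite{Gro,Ra}, {\cite[Section 6]{CRZ}}]\label{thm:bubble}
Let $(N,g)$ be compact, connected and oriented, with $3\le n\le7$, and let $\partial N$ be the disjoint union of two non-empty closed hypersurfaces $\partial_-$ and $\partial_+$. Suppose that $\mathcal S(g,h)>0$ on $N$ and $\pm h>|H|$ on $\partial_\pm$. Then $\partial_+$ is homologous in $N$ to a closed hypersurface which admits a metric of positive scalar curvature.
\end{thm}

\subsection{Cutting off the singularities}
The next proposition produces the hypotheses of these theorems.

\begin{prop}\label{prop:shield}
Let $(M,g)$ have $R\ge0$ and the $L^p$-positivity preserving property, with $1<p<p_n$. Let $M_+\subset M$ be a closed region whose boundary is a closed hypersurface $\Sigma$, and suppose $R>0$ on $\Sigma$. Then there are a compact smooth neighbourhood $N$ of $\Sigma$ in $M_+$, a metric $\hat g$ on $N$ and a function $h\in C^\infty(N)$ such that:
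\begin{enumerate}[label=(\roman*)]
\item $\hat g=g$ and $h=0$ near $\Sigma$;
\item $\mathcal S(\hat g,h)>0$ on $N$;
\item $h>|H_{\hat g}|$ on $\partial N\setminus\Sigma$, which may be empty.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a pointwise inequality.} Let $w,\psi,\varrho$ satisfy \eqref{eq:pair}, and let $\omega\ge0$ be smooth. Define
\begin{equation}\label{eq:ansatz}
\varphi=\tfrac12\log(w^{p-1}\psi),\qquad\hat g=e^{2\varphi/(n-1)}g,\qquad h=e^{-\varphi/(n-1)}\sqrt\varrho\;\omega .
\end{equation}
We claim that there is $\kappa=\kappa(n,p)>0$ such that
\begin{equation}\label{eq:key}
e^{2\varphi/(n-1)}\,\mathcal S(\hat g,h)\ge R+\varrho\big(\kappa\,\omega^2-2|d\omega|_{\varrho g}-p\eps\big).
\end{equation}

Put $X=\frac{p-1}2\nabla\log w$ and $Y=\frac12\nabla\log\psi$. Then $\nabla\varphi=X+Y$ and $\nabla\log\sqrt\varrho=X-Y$, so
\[
Z:=\nabla\log\big(e^{-\varphi/(n-1)}\sqrt\varrho\big)=\frac{(n-2)X-nY}{n-1}.
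\]
The formula for a conformal change and \eqref{eq:pair} give
\begin{align*}
e^{2\varphi/(n-1)}R_{\hat g}&=R-2\Delta\varphi-\frac{n-2}{n-1}|\nabla\varphi|^2\\
&\ge R-p\eps\varrho+\frac4{p-1}|X|^2+4|Y|^2-\frac{n-2}{n-1}|X+Y|^2 .
\end{align*}
Expanding the squares, one finds that the mixed terms cancel in
\[
\frac{n-2}{n-1}|X+Y|^2+\frac{n-1}n|Z|^2=\frac{2(n-2)}n|X|^2+2|Y|^2 .
\]
The condition $p<p_n$ says exactly that $\frac4{p-1}>\frac{2(n-2)}n$. Since $|Z|^2\le C(|X|^2+|Y|^2)$, there is a constant $\beta=\beta(n,p)>\frac{n-1}n$ with
\[
e^{2\varphi/(n-1)}R_{\hat g}\ge R-p\eps\varrho+\beta|Z|^2 .
\]
On the other hand,
\[
2e^{2\varphi/(n-1)}|dh|_{\hat g}=2\sqrt\varrho\,|\nabla\omega+\omega Z|\le2\varrho|d\omega|_{\varrho g}+\beta|Z|^2+\frac{\varrho\,\omega^2}\beta .
\]
This proves \eqref{eq:key} with $\kappa=\frac n{n-1}-\frac1\beta$.

\emph{Step 2: the choice of $\omega$.} Fix $\ell,R_0>0$ such that $K=\{\dist_g(\cdot,\Sigma)\le4\ell\}$ is compact and $R\ge R_0$ on $K$. Fix a smooth non-decreasing $\xi:\R\to[0,1]$ with $\xi=0$ on $(-\infty,\ell]$ and $\xi=1$ on $[2\ell,\infty)$. Put
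\[
F(s)=\frac{8\,\xi(s)}{\kappa(L-s)},\qquad s<L,
\]
where $L>2\ell$ is so large that $4F'\le R_0/2$ for $s\le2\ell$. For $2\ell\le s<L$ we have
\[
\kappa F^2-4F'=\frac\kappa2F^2\ge\frac{32}{\kappa L^2}.
\]
Now fix $\eps>0$ with $p\eps<\min\{R_0/2,\,32/(\kappa L^2)\}$. By Theorem \ref{thm:A} there are $w,\psi$ as in \eqref{eq:pair}, equal to $1$ on $K$, for which $\varrho g$ is complete.

Let $r$ be a smooth function with $|r-\dist_{\varrho g}(\cdot,\Sigma)|<\ell/2$ and $|dr|_{\varrho g}\le2$, having $L$ as a regular value. By completeness $\{r\le L\}$ is compact. Since $\varrho\ge1$, we have $\{r\le2\ell\}\subset K$. Take $\omega=F(r)$ in \eqref{eq:ansatz}.

On $\{r\le2\ell\}$ we have $\varrho=1$, and the right-hand side of \eqref{eq:key} is at least $R_0/2-p\eps>0$. On $\{2\ell\le r<L\}$ it is at least $32/(\kappa L^2)-p\eps>0$. As $L'\nearrow L$, the mean curvature of $\{r=L'\}$ with respect to $\hat g$ stays bounded, whereas $h\to+\infty$ uniformly on it. Hence $N=M_+\cap\{r\le L'\}$ has the required properties when $L'$ is close to $L$.
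\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Let $\Sigma$ be the given hypersurface. If it does not separate $M$, we pass to the infinite cyclic covering dual to $\Sigma$, in which a lift of $\Sigma$ does separate. This is allowed by Lemma \ref{lem:stable}.

Apply Proposition \ref{prop:shield} on both sides of $\Sigma$, and keep in each case the component containing $\Sigma$. If one of the two regions has no boundary other than $\Sigma$, then $\Sigma$ is null-homologous. Otherwise, glue the two regions along $\Sigma$ and change the sign of $h$ on one of them. Theorem \ref{thm:bubble} gives a hypersurface homologous to $\Sigma$ which admits positive scalar curvature, and we project it to $M$.

Both $\mathbb T^{n-1}\times\R$ and $\mathbb T^n\#X$ contain a hypersurface $\Sigma\cong\mathbb T^{n-1}$ and admit a map to $\mathbb T^{n-1}$ which has degree one on $\Sigma$. We would thus obtain a closed manifold of positive scalar curvature with a map of non-zero degree to $\mathbb T^{n-1}$. This is impossible by \cite{SY2}. \qed

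\subsection{Proof of Theorem \ref{thm:B}: the inequality}
Passing to the orientation covering, we may assume that $M$ is oriented. Suppose that $m<0$.

Let $G$ be the harmonic function on the end $E$ which equals $1$ on $\partial E$ and tends to $0$ at infinity. It behaves like a positive multiple of $|x|^{2-n}$, see \cite{Ba}. Let $s\in(0,1)$ be a regular value of $G$ and put $\Sigma=\{G=s\}$. Choose a smooth concave non-decreasing function $\Theta$ on $[0,1]$ which is linear near $0$ and constant near $1$, with $\Theta(0)=0$ and $\Theta''(s)<0$.

For $t>0$, the function $\sigma=1+t\,\Theta(G)$, extended by a constant outside $E$, is superharmonic, and strictly so on $\Sigma$. The metric $\sigma^{4/(n-2)}g$ therefore has non-negative scalar curvature, positive on $\Sigma$. Its mass is $m+O(t)$, which is negative for small $t$. It has the $L^p$-positivity preserving property by Lemma \ref{lem:stable}.

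Apply Proposition \ref{prop:shield} to this metric and to $M_+=M\setminus\{G<s\}$. Attach $\{G\le s\}$ to $N$ along $\Sigma$, and extend $h$ by zero. The component containing the end satisfies the hypotheses of Theorem \ref{thm:pet} and has negative mass. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:B}: the case of equality}
Assume $m=0$. We follow the scheme of \cite{SY1,Ba}, with the Liouville property in place of completeness.

The functions $v\in W^{1,2}_{\rm loc}(M)$ with $\nabla v\in L^2(M)$ and $v\in L^{2n/(n-2)}(E)$ form a Hilbert space $\mathcal H$ with norm $\|\nabla v\|_2$. By the Sobolev inequality on $E$, this norm controls the $L^2$ norm on every compact set. For $f\in C_c^\infty(M)$, define $\mathcal Nf\in\mathcal H$ by
\[
\int g(\nabla\mathcal Nf,\nabla\xi)=\int f\xi\qquad\text{for all }\xi\in\mathcal H .
\]
Then $-\Delta\mathcal Nf=f$. Testing with truncations of $\pm\mathcal Nf$ shows that $|\mathcal Nf|$ is bounded by its maximum on $\supp f$. Hence $\|\mathcal Nf\|_\infty\le C\|f\|_\infty$ for $f$ supported in a fixed compact set. Testing with a function which vanishes near infinity in $E$ and equals $1$ on $M\setminus E$ shows that all the flux leaves through $E$. Thus, with $c_n=1/((n-2)|\mathbb S^{n-1}|)$,
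\begin{equation}\label{eq:flux}
\mathcal Nf=c_n\Big(\int f\Big)|x|^{2-n}+o(|x|^{2-n})\qquad\text{on }E.
\end{equation}

\emph{Step 1: $g$ is Ricci-flat.} Let $k$ be a compactly supported symmetric $2$-tensor. Put $g_t=g+tk$ and $q_t=\frac{n-2}{4(n-1)}(R_{g_t}-R_g)$, and let $\mathcal N_t$ be the operator $\mathcal N$ of $g_t$. For small $|t|$, the equation $\sigma_t=1-\mathcal N_t(q_t\sigma_t)$ has a solution with $\|\sigma_t-1\|_\infty=O(t)$, given by a Neumann series. The metric $\sigma_t^{4/(n-2)}g_t$ has scalar curvature $\sigma_t^{-4/(n-2)}R_g\ge0$, and Lemma \ref{lem:stable} applies to it. Its mass is therefore non-negative. By \eqref{eq:flux} and the first variation of scalar curvature, this mass equals
\[
-2c_n\int q_t\sigma_t\,d\mu_{g_t}=\frac{(n-2)c_n}{2(n-1)}\;t\int g(\Ric,k)+O(t^2).
\]
Since $k$ and the sign of $t$ are arbitrary, $\Ric=0$.

\emph{Step 2: parallel gradients.} Assume now that $p\le2/\vartheta$, where $\vartheta=\frac{n-2}{n-1}$. By \cite[Section 3]{Ba} we may take the coordinates $x^i$ harmonic near infinity. Let $\eta$ be a cut-off function supported in that region and equal to $1$ near infinity, and put
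\[
y^i=\eta x^i+\mathcal N\big(\Delta(\eta x^i)\big).
\]
The functions $y^i$ are harmonic on $M$, form an asymptotically flat chart near infinity, and satisfy $\nabla y^i\in L^2(M\setminus E)$.

By the Bochner formula and the refined Kato inequality, $|\nabla y^i|^\vartheta$ is subharmonic. For $\delta>0$, the subharmonic function $(|\nabla y^i|^\vartheta-1-\delta)_+$ belongs to $L^{2/\vartheta}(M)$ and vanishes near infinity in $E$. By Lemma \ref{lem:liouville} it vanishes identically. Hence $|\nabla y^i|\le1$, and the function
\[
b=n-\sum_i|\nabla y^i|^2
\]
is non-negative. It tends to $0$ at infinity in $E$, and $\Delta b=-2\sum_i|\nabla^2y^i|^2\le0$.

In the harmonic chart $y$ we have $\partial_jg_{ij}=\frac12\partial_ig_{jj}+O(|y|^{-2\tau-1})$ and $b=n-g^{jj}$. Consequently
\[
\lim_{r\to\infty}\int_{|y|=r}\partial_rb=-4(n-1)|\mathbb S^{n-1}|\,m=0 .
\]
So the spherical means of $b$ are $o(r^{2-n})$. If $b$ were not identically zero, the maximum principle would give $b\ge cG$ on $E$ with $c>0$, a contradiction. Thus $b\equiv0$ and $\nabla^2y^i=0$, and $y:M\to\R^n$ is a local isometry. Since $|\nabla y^1|=1$, the set $M\setminus E$ has finite volume.

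\emph{Step 3: $y$ is injective.} We compare Green potentials, as in \cite{SY3}. If $y$ is not injective, there are disjoint open sets $U_1,U_2$ which $y$ maps isometrically onto the same ball $B$. Let $0\le\phi\in C_c^\infty(B)$ have integral $1$, and let $\Phi$ be its Newtonian potential. Let $f$ be equal to $\phi\circ y$ on $U_1\cup U_2$ and to $0$ elsewhere.

The function $u=\mathcal Nf-\Phi\circ y$ is bounded and subharmonic, and it tends to $0$ at infinity in $E$. For $\delta>0$, the function $(u-\delta)_+$ is supported in a set of finite volume. It therefore lies in $L^p$ and vanishes by Lemma \ref{lem:liouville}. Hence $u\le0$. But $\int f=2$, so \eqref{eq:flux} gives $u=c_n|x|^{2-n}+o(|x|^{2-n})$, a contradiction.

Thus $y$ is an isometry onto an open subset of $\R^n$ which contains a neighbourhood of infinity. \qed

\section{Counterexamples to the positivity of mass}\label{sec:ex}

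We now prove Theorem \ref{thm:D}. All the metrics have the form $g=\sigma^{4/(n-2)}g_0$ with $g_0$ flat. We write $D$, $\Delta_0$ and $dx$ for the gradient, Laplacian and measure of $g_0$. Then $R>0$ where $\Delta_0\sigma<0$, and
\[
d\mu_g=\sigma^{2n/(n-2)}dx,\qquad|\nabla v|^2d\mu_g=\sigma^2|Dv|^2dx .
\]

\subsection{The exponent is sharp}
Let $p_n\le p<+\infty$. The Schwarzschild metric of mass $-2$ corresponds to $\sigma=1-|x|^{2-n}$ on $\{|x|>1\}$. Suppose that $0\le u\in L^p$ satisfies $\Delta u\ge u$ and $u\not\equiv0$. Averaging over rotations, we may assume $u$ radial. Then $u$ is a convex function of the $g$-harmonic function $1/\sigma\in(1,\infty)$. Since $u\in L^p$, it tends to $0$ as $1/\sigma\to1$. By convexity, $u\ge c/\sigma$ near $|x|=1$ for some $c>0$. But $\sigma^{\frac{2n}{n-2}-p}$ is not integrable near $|x|=1$, because $\frac{2n}{n-2}-p\le-1$. This contradiction and Lemma \ref{lem:liouville} prove the first claim of (i).

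For the second, take $\sigma=\sin t$ on $\mathbb T^{n-1}\times(0,\pi)$, so that $R>0$. After averaging over the torus, a function $u$ as above is a non-constant convex function of the $g$-harmonic function $\cot t\in\R$. Hence $u\ge c/\sigma$ near one of the two ends, and we conclude in the same way.

\subsection{An essentially self-adjoint example}
We attach many small spheres near the singularity of a metric of negative mass. They carry enough volume to push every solution of $\Delta v=v$ out of $L^2$. Below, $c$ and $C$ are positive constants independent of the index $j$.

\emph{The metric.} On $M=\{|x|>1\}\subset\R^n$, put $t=|x|-1$ and $\sigma_0=(1-|x|^{2-n})^{1/2}$. Then $\Delta_0\sigma_0<0$ on $M$, and for $t<1$
\[
\sigma_0\asymp t^{1/2},\qquad|D\sigma_0|\asymp t^{-1/2},\qquad-\Delta_0\sigma_0\asymp t^{-3/2}.
\]
For all large integers $j$ set
\[
t_j=10^{-j},\qquad A_j=\{t_j<t<7t_j\},\qquad r=t_j^3,\qquad\nu=r^n/t_j,\qquad a=\gamma\,t_j^{-3/2}r^n,
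\]
where $\gamma>0$ is a small constant. Define $s$ by $a^{2n/(n-2)}s^{-n}=\nu$. Then $s/r\to0$ as $j\to\infty$, so we may assume $s<r/4$.

Let $\mathcal Q_j$ be the family of cubes of a grid of side $4r$ which meet $\{3t_j\le t\le5t_j\}$. These cubes lie in $\{2t_j<t<6t_j\}$. For $Q\in\mathcal Q_j$ with centre $x_Q$, write $\rho=|x-x_Q|$ and put
\[
B_Q=\{\rho<r\},\qquad P_Q=Q\cap\{\rho>r/2\},\qquad b_Q=a\,\xi(\rho/r)\,(s^2+\rho^2)^{(2-n)/2}.
\]
Here $\xi\ge0$ is a fixed cut-off function equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. The last factor of $b_Q$ is superharmonic, so $\Delta_0b_Q\le C\gamma\,t_j^{-3/2}$ with $C$ independent of $\gamma$. We fix $\gamma$ so small that
\[
\sigma=\sigma_0+\sum_j\sum_{Q\in\mathcal Q_j}b_Q
\]
satisfies $\Delta_0\sigma<0$. The metric $g=\sigma^{4/(n-2)}g_0$ has $R>0$. Since $\sigma=1-\frac12|x|^{2-n}+O(|x|^{4-2n})$ at infinity, it has an asymptotically flat end of mass $-1$.

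\emph{An estimate on one cube.} Let $\Delta v=v$ on $M$ and let $Q\in\mathcal Q_j$. We claim that there is a point $y_Q\in\partial B_Q$ with
\begin{equation}\label{eq:sample}
\nu\,v(y_Q)^2\le C\int_{B_Q}v^2\,d\mu_g .
\end{equation}
By the choice of $s$, we have $\mu_g(B_Q)\le C\nu$. For $s/2\le\rho\le r$ we have $\sigma\ge c(t_j^{1/2}+a\rho^{2-n})$. Thus, along every ray from $x_Q$,
\begin{equation}\label{eq:rays}
\int_{s/2}^s\sigma^{\frac{2n}{n-2}}\rho^{n-1}d\rho\ge c\nu,\qquad\int_{s/2}^r\frac{d\rho}{\sigma^2\rho^{n-1}}\le\frac C{a\,t_j^{1/2}}\le\frac C\nu .
\end{equation}
Let $e$ solve $\Delta e=e$ in $B_Q$ with $e=1$ on $\partial B_Q$. Its outer normal derivative $\partial_{\mathbf n}e$ is non-negative. On each ray, either $e\ge1/2$ for all $\rho\in[s/2,s]$, or $e$ oscillates by at least $1/2$ on $[s/2,r]$. In both cases we can use \eqref{eq:rays}, with the Cauchy--Schwarz inequality in the second, to get
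\[
\int_{\partial B_Q}\partial_{\mathbf n}e=\int_{B_Q}\big(|\nabla e|^2+e^2\big)\,d\mu_g\ge c\nu .
\]
Green's identity gives
\[
\int_{\partial B_Q}v\,\partial_{\mathbf n}e=\int_{\partial B_Q}\partial_{\mathbf n}v=\int_{B_Q}v\,d\mu_g .
\]
Since $\partial B_Q$ is connected, it follows that $c\nu\min_{\partial B_Q}|v|\le C\nu^{1/2}\|v\|_{L^2(B_Q)}$. This is \eqref{eq:sample}.

On $P_Q$ we have $\sigma=\sigma_0$, so $\Delta_0v+2D\log\sigma_0\cdot Dv=\sigma_0^{4/(n-2)}v$, where $r|D\log\sigma_0|\le C$ and $\sigma_0\le1$. Let $\bar v$ be the Euclidean mean of $v$ on $P_Q$. The interior estimate for $v-\bar v$ and the Poincar\'e inequality give
\[
|v(y_Q)-\bar v|^2\le Cr^{2-n}\int_{P_Q}|Dv|^2dx+Cr^4\bar v^2 .
\]
For large $j$ the last term can be absorbed. Using the Poincar\'e inequality once more, together with \eqref{eq:sample}, we obtain
\begin{equation}\label{eq:cube}
\frac1{t_j}\int_{P_Q}v^2dx\le C\int_{B_Q}v^2d\mu_g+C\frac{r^2}{t_j^2}\int_{P_Q}|\nabla v|^2d\mu_g .
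\end{equation}

\emph{Cut-off functions.} Let $\pi_j$ be the $2$-Lipschitz map which, for each $Q\in\mathcal Q_j$, collapses $B_Q$ radially to $x_Q$, and which is the identity outside the balls $\{|x-x_Q|<2r\}$. Let $\eta_j$ be the composition of $\pi_j$ with the piecewise linear function of $t$ which rises from $0$ at $t=\frac72t_j$ to $1$ at $t=\frac92t_j$. Then $|D\eta_j|\le C/t_j$, and $D\eta_j$ vanishes a.e.\ outside the sets $P_Q$. Therefore
\begin{equation}\label{eq:cut}
|\nabla\eta_j|^2d\mu_g\le\frac C{t_j}\sum_{Q\in\mathcal Q_j}1_{P_Q}\,dx .
\end{equation}
On $A_j$ we have $\sigma^{-4/(n-2)}\le Ct_j^{-2}$. The Caccioppoli inequality with a radial cut-off function thus gives
\[
\sum_{Q\in\mathcal Q_j}\int_{P_Q}|\nabla v|^2d\mu_g\le\frac C{t_j^2}\int_{A_j}v^2\sigma^2dx\le\frac C{t_j^4}\int_{A_j}v^2d\mu_g .
\]
We sum \eqref{eq:cube} over $Q$ and recall that $r=t_j^3$. By \eqref{eq:cut},
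\begin{equation}\label{eq:final}
\int_Mv^2|\nabla\eta_j|^2d\mu_g\le C\int_{A_j}v^2d\mu_g .
\end{equation}

\emph{Conclusion.} Every solution of $\Delta v=v$ satisfies
\begin{equation}\label{eq:cacc}
\int\eta^2v^2\le\int v^2|\nabla\eta|^2
\end{equation}
for all compactly supported Lipschitz functions $\eta$.

If $v\in L^2(M)$, a cut-off in the asymptotically flat end shows that \eqref{eq:cacc} holds for $\eta=\eta_j$. The sets $A_j$ are disjoint, so the right-hand side of \eqref{eq:final} tends to $0$, and $v=0$. By the standard criterion for semibounded operators, \cite[Theorem X.26]{RS}, $\Delta$ is essentially self-adjoint on $C_c^\infty(M)$.

Suppose instead that $v$ is bounded. By \eqref{eq:cut} we have $\int|\nabla\eta_j|^2\le C$. Hence the average $\bar\eta_J$ of $\eta_J,\dots,\eta_{2J-1}$ has energy at most $C/J$, and $\bar\eta_J\to1$ pointwise. Put $\eta=\bar\eta_J\,e^{-\alpha(|x|-3)_+}$, with $\alpha>0$ so small that $|\nabla\eta|\le\eta/2$ on $\{|x|>3\}$. This function is admissible in \eqref{eq:cacc} because it decays exponentially, and we get $\frac34\int\eta^2v^2\le C\|v\|_\infty^2/J$. Letting $J\to\infty$ gives $v=0$. Thus $M$ is stochastically complete, \cite[Theorem 6.2]{Gri}. This proves Theorem \ref{thm:D}. \qed

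\begin{thebibliography}{99}

\bibitem{Ba} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986), 661--693.

\bibitem{BHHSZ} Y. Bi, T. Hao, S. He, Y. Shi and J. Zhu, \emph{A proof for the Riemannian positive mass theorem up to dimension 19}, preprint (2026).

\bibitem{BLV} A. Bisterzo, S. Lincastri and G. Veronelli, \emph{$L^p$-Liouville properties and realizations of Schr\"odinger operators on incomplete Riemannian manifolds}, arXiv:2610.29514.

\bibitem{BM} A. Bisterzo and L. Marini, \emph{The $L^\infty$-positivity preserving property and stochastic completeness}, Potential Anal. 59 (2023).

\bibitem{BV} A. Bisterzo and G. Veronelli, \emph{$L^p$ positivity preservation and self-adjointness on incomplete Riemannian manifolds}, arXiv:2310.11118.

\bibitem{BMS} M. Braverman, O. Milatovic and M. Shubin, \emph{Essential self-adjointness of Schr\"odinger-type operators on manifolds}, Russian Math. Surveys 57 (2002), 641--692.

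\bibitem{BW} S. Brendle and Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, preprint (2026).

\bibitem{CRZ} S. Cecchini, D. R\"ade and R. Zeidler, \emph{Nonnegative scalar curvature on manifolds with at least two ends}, J. Topol. 16 (2023); arXiv:2205.12174.

\bibitem{CL} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024), 707--740.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Gri} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999), 135--249.

\bibitem{Gro} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{Gu} B. G\"uneysu, \emph{Sequences of Laplacian cut-off functions}, J. Geom. Anal. 26 (2016), 171--184.

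\bibitem{HM} G. T. Horowitz and D. Marolf, \emph{Quantum probes of spacetime singularities}, Phys. Rev. D 52 (1995), 5670--5675.

\bibitem{KWW} M. Khuri, J. Wang and J. Wang, \emph{Riemannian positive mass theorem in all dimensions in the presence of low-codimension singularities}, arXiv:2606.23529.

\bibitem{LLU1} D. A. Lee, M. Lesourd and R. Unger, \emph{Density and positive mass theorems for initial data sets with boundary}, Comm. Math. Phys. 395 (2022); arXiv:2112.12017.

\bibitem{LLU2} D. A. Lee, M. Lesourd and R. Unger, \emph{Density and positive mass theorems for incomplete manifolds}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2201.01328.

\bibitem{LUY} M. Lesourd, R. Unger and S.-T. Yau, \emph{The positive mass theorem with arbitrary ends}, J. Differential Geom. 128 (2024); arXiv:2103.02744.

\bibitem{NO} K. Nomizu and H. Ozeki, \emph{The existence of complete Riemannian metrics}, Proc. Amer. Math. Soc. 12 (1961), 889--891.

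\bibitem{PVV} S. Pigola, D. Valtorta and G. Veronelli, \emph{Approximation, regularity and positivity preservation on Riemannian manifolds}, Nonlinear Anal. 245 (2024); arXiv:2301.05159.

\bibitem{Ra} D. R\"ade, \emph{Scalar and mean curvature comparison via $\mu$-bubbles}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2104.10120.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics II}, Academic Press, 1975.

\bibitem{SY1} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. 65 (1979), 45--76.

\bibitem{SY2} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979), 159--183.

\bibitem{SY3} R. Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. 92 (1988), 47--71.

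\bibitem{Ts} T.-Y. Tsang, \emph{Positive mass theorem for initial data sets with arbitrary ends}, arXiv:2604.26978.

\bibitem{W} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981), 381--402.

\end{thebibliography}

\end{document}
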